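\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assAp}{Assumption A$'$}
\newtheorem*{assB}{Assumption B}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\comp}{\mathsf{C}}
\newcommand{\SQ}{S^{\sqcup}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title[Local weak convergence of interacting processes]{A short proof of local weak convergence for interacting processes on sparse graphs}
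\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60K35, 60J05, 60J60; Secondary: 60B10, 05C80}
\keywords{interacting diffusions, probabilistic cellular automata, local weak convergence, empirical measures, Picard iteration}

\begin{document}

\begin{abstract}
Lacker, Ramanan and Wu showed that Markov chains and diffusions with nearest-neighbor interactions preserve local weak convergence of the underlying marked graphs, in law and in probability. They also identified the limits of the global and connected component empirical measures. We give a short proof of these theorems. Its only analytic estimate is the contraction bound that constructs the diffusion. The Picard iterates have finite range and converge uniformly over all graphs, so continuity follows by uniform approximation and the law of large numbers from a variance bound. The stability and correlation decay couplings, the two-root criterion and the duality of random graphs are not needed. The argument also covers i.i.d.\ initial states of finite variance.
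\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem Description}
Place a particle at each vertex $v$ of a graph $G$, give it an initial state $x_v$, and let it interact with the particles in its neighborhood $N_v$. In discrete time the particles follow a recursion
\[
X_v(k+1)=F\big(X_v(k),X_{N_v}(k),\xi_v(k+1)\big),
\]
and in continuous time a system of equations
\[
dX_v(t)=b\big(X_v(t),X_{N_v}(t)\big)\,dt+\sigma\big(X_v(t),X_{N_v}(t)\big)\,dW_v(t),
\]
with independent noises at different vertices. Time and path dependence will be allowed below. On large dense graphs such systems have mean field limits. On sparse graphs, neighbors remain correlated and the limit depends on the local geometry. The problem is to show that local convergence of the initial data $(G_n,x^n)$ passes to the trajectories and to their empirical measure.

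\subsection{Discussion of Results}
Lacker, Ramanan and Wu \cite{LRW} solved this problem with no restriction on the growth of the graphs. We reprove their main theorems, namely Theorems 3.2, 3.3, 3.6, 3.7 and 3.9 of \cite{LRW}. Remark \ref{re:hyp} records some conventions that are implicit in their statements. We do not revisit their results on Gibbs measures and on fixed graphs.

\subsubsection{Local convergence in law and in probability}
For diffusions, the proof in \cite{LRW} contains four Gronwall-type arguments: one for well-posedness, one for moments, one comparing the solutions on two graphs, and one comparing three coupled solutions to get correlation decay. Convergence in probability is then derived from a criterion involving two random roots.

We keep only the first of the four arguments. The $m$-th Picard iterate at a vertex depends only on the ball of radius $m$ around it, and its distance from the solution tends to zero at a rate that does not depend on the graph. We may therefore replace the solution by an iterate. After this replacement, graphs that agree on a large ball give \emph{identical} processes near the root, and distant particles are \emph{independent}. Neither comparison requires an estimate.

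\subsubsection{The connected component empirical measure}
In \cite{LRW} the giant component and its complement are treated as two separate graph sequences, and the latter is analyzed by duality. We read both limits off the convergence of the whole particle system. Only the asymptotic size of the giant is needed.

\subsection{Earlier work}
Oliveira, Reis and Stolerman \cite{ORS} independently treated pairwise interactions with additive noise on networks of at most exponential growth, using a locality estimate based on the Carne--Varopoulos bound. Ganguly and Ramanan \cite{GR} treated jump processes through spatial localization and correlation decay. See \cite{Ram} for a survey.

The devices used here are known, and our contribution is to show that they suffice for the theorems of \cite{LRW}. Approximation by rules of finite range is standard for factors of i.i.d.\ processes; see \cite{Lyons}. The closest precedent for our use of Picard iterates is the work of Neuman and Tuschmann \cite{NT}, who use them, together with two random roots, to prove local weak convergence of Nash equilibria. Related truncations of fixed point recursions appear in \cite{FLO,AW}. In our setting the iterates involve It\^o integrals and need not be continuous in the noise, so we integrate out the noise before using continuity. The weighted norm in Lemma \ref{le:approx} goes back to Bielecki \cite{Bie}, and the averaged metric \eqref{eq:metric} is from \cite[Appendix A]{LRW}. The comparison of the giant with the set of vertices in large components follows Bollob\'as and Riordan \cite{BR} and van der Hofstad \cite{vdH21}.

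Section \ref{se:notation} fixes notation and Section \ref{se:main} states the results. The proofs are in Sections \ref{se:local} and \ref{se:emp}, and the two random graph models are handled in Appendix \ref{ap:graphs}.

\section{Preliminaries and Notation}\label{se:notation}

For a Polish space $S$, let $\Pc(S)$ be the space of probability measures with the weak topology, and let $\Lc(Z)$ denote the law of $Z$. Once a compatible metric on $S$ is fixed, a \emph{test function} means a $1$-Lipschitz map $f:S\to[-1,1]$. Some countable family of test functions determines weak convergence. By passing to subsequences, it follows that random measures $\mu_n$ converge in probability to $\mu\in\Pc(S)$ as soon as $\int f\,d\mu_n\to\int f\,d\mu$ in probability for each test function $f$.

We write $\SQ(S)=\bigsqcup_{k\ge0}S^k/\mathrm{Sym}(k)$ for the space of finite unordered tuples $z_A=(z_u)_{u\in A}$, with the disjoint union topology. An average over the empty set is zero.

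\subsection{Graphs and local convergence}
Graphs are simple, locally finite and at most countable. Let $B_k(G,v)$ be the subgraph induced by the vertices within distance $k$ of $v$, and let $\comp_v(G)$ be the connected component of $v$. Both are rooted at $v$. If $G$ has a root $o$, put $B_k(G)=B_k(G,o)$. Marks $y\in S^G$ are restricted to subgraphs without change of notation, and $\comp_v(G,y)=(\comp_v(G),y)$.

Let $\G_*[S]$ be the set of isomorphism classes of connected rooted graphs with marks in $S$, and $\G_*$ its unmarked version. We have $(G_n,y^n)\to(G,y)$ if, for every $k$, the balls $B_k(G_n)$ can eventually be identified with $B_k(G)$ by rooted isomorphisms under which the marks converge. This makes $\G_*[S]$ a Polish space \cite[Lemma 3.4]{Bor}. Given a compatible metric $\varrho\le1$ on $S$, set
\begin{equation}\label{eq:metric}
D\big((G,y),(G',y')\big)=\sum_{k\ge1}2^{-k}\min_{\varphi}\frac1{|B_k(G)|}\sum_{v\in B_k(G)}\varrho(y_v,y'_{\varphi(v)}).
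\end{equation}
The minimum is over rooted isomorphisms $B_k(G)\to B_k(G')$ and equals $1$ if there are none. Composing isomorphisms gives the triangle inequality. Since balls are finite, $D$ metrizes the convergence just described.

Finite, possibly disconnected, random marked graphs $(G_n,y^n)$ \emph{converge in probability in the local weak sense} to a random element $(G,y)$ of $\G_*[S]$ if
\[
\frac1{|G_n|}\sum_{v\in G_n}f\big(\comp_v(G_n,y^n)\big)\to\E f(G,y)\quad\text{in probability, for all } f\in C_b(\G_*[S]).
\]
These averages are bounded, so they also converge in $L^1$. Throughout, $U_n$ is a uniform vertex of $G_n$, conditionally on all other variables.

\subsection{Path spaces}
Let $\Cc=C(\R_+;\R^d)$ and $\|y\|_t=\sup_{s\le t}|y(s)|$. For a Polish space $\X$, let $\X^\infty=\X^{\N_0}$ and $y[k]=(y(0),\dots,y(k))$. On both path spaces we use the metric
\[
\varrho(y,z)=\sum_{T\ge1}2^{-T}\Big(1\wedge\sup_{t\le T}\operatorname{dist}\big(y(t),z(t)\big)\Big).
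\]

\section{Main results}\label{se:main}

\subsection{Discrete-time models}
Let $\X$ and $\Xi$ be Polish spaces. For $x\in\X^G$, define $X=X^{G,x}$ by
\begin{equation}\label{eq:disc}
X_v(k+1)=F^k\big(X_v[k],X_{N_v}[k],\xi_v(k+1)\big),\qquad X_v(0)=x_v .
\end{equation}

\begin{assA}
Each $F^k:\X^{k+1}\times\SQ(\X^{k+1})\times\Xi\to\X$ is continuous. The noises $\xi_v(k)$ are i.i.d., and their law does not depend on $G$.
\end{assA}

\subsection{Diffusive models}
Let $(W_v)_{v\in G}$ be independent $d$-dimensional Brownian motions. For bounded $x\in(\R^d)^G$, define $X=X^{G,x}$ by
\begin{equation}\label{eq:sde}
dX_v(t)=b(t,X_v,X_{N_v})\,dt+\sigma(t,X_v,X_{N_v})\,dW_v(t),\qquad X_v(0)=x_v .
\end{equation}
A solution is a family of continuous adapted processes with $\sup_v\E\|X_v\|_T^2<\infty$ for all $T$. Existence and uniqueness are part of Lemma \ref{le:approx}. Matrices carry the Frobenius norm.

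\begin{assAp}
The map $(b,\sigma):\R_+\times\Cc\times\SQ(\Cc)\to\R^d\times\R^{d\times d}$ is measurable, and its value at time $t$ depends only on the paths up to time $t$. For each $T$ there is $K_T\in(0,\infty)$ such that, for all $t\le T$, all finite sets $A$ and all paths,
\begin{gather*}
|b(t,y,z_A)-b(t,y',z'_A)|+|\sigma(t,y,z_A)-\sigma(t,y',z'_A)|\le K_T\Big(\|y-y'\|_T+\frac1{|A|}\sum_{u\in A}\|z_u-z'_u\|_T\Big),\\
\int_0^T\big(|b(s,0,0_A)|^2+|\sigma(s,0,0_A)|^2\big)\,ds\le K_T .
\end{gather*}
\end{assAp}

By stopping the paths at time $t$, we may replace $\|\cdot\|_T$ with $\|\cdot\|_t$ in the first inequality.

From now on the two models are treated together. In the discrete case, Assumption A is in force, $\Y=\X$ and $\Y_\infty=\X^\infty$. In the diffusive case, Assumption A$'$ is in force, $\Y=\{a\in\R^d:|a|\le r\}$ for an arbitrary fixed $r$, and $\Y_\infty=\Cc$. Initial states lie in $\Y$. Random graphs and initial states are independent of the noises.

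\subsection{Local convergence of particle systems}
For $(G,x)\in\G_*[\Y]$, let $P^{G,x}\in\Pc(\G_*[\Y_\infty])$ be the law of $(G,X^{G,x})$.

\begin{theorem}[{\cite[Theorems 3.2 and 3.3]{LRW}}]\label{th:law}
The map $(G,x)\mapsto P^{G,x}$ is continuous. Moreover, $P[M]=\int P^{G,x}\,M(d(G,x))$ is well defined and depends continuously on $M\in\Pc(\G_*[\Y])$.
\end{theorem}

\subsection{Convergence of the global empirical measure}
For finite $G$, put
\[
\mu^{G,x}=\frac1{|G|}\sum_{v\in G}\delta_{X^{G,x}_v}.
\]

\begin{theorem}[{\cite[Theorems 3.6 and 3.7]{LRW}}]\label{th:prob}
Let $(G_n,x^n)$ converge in probability in the local weak sense to $(G,x)$, with $|G_n|\to\infty$ in probability. Then $(G_n,X^{G_n,x^n})$ converges in probability in the local weak sense to $(G,X^{G,x})$. In particular, $\mu^{G_n,x^n}\to\Lc(X^{G,x}_o)$ in probability in $\Pc(\Y_\infty)$.
\end{theorem}

For diffusions it makes no difference whether the initial data converge in $\G_*[\Y]$ or in $\G_*[\R^d]$, because the former space is closed in the latter.

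\subsection{Convergence of the connected component empirical measure}
Let $\comp_{\max}(G_n)$ be a largest component of $G_n$, and let $s=\PP(|G|=\infty)$. If $s>0$, put $\nu=\Lc(X_o^{G,x}\mid |G|=\infty)$.

\begin{theorem}\label{th:comp}
In the setting of Theorem \ref{th:prob}, suppose that $s=0$ or that $|\comp_{\max}(G_n)|/|G_n|\to s$ in probability. Then $\mu^{\comp_{U_n}(G_n,x^n)}$ converges in law to the random measure that equals $\mu^{G,x}$ on $\{|G|<\infty\}$ and $\nu$ on $\{|G|=\infty\}$.
\end{theorem}

This contains \cite[Theorem 6.4]{LRW}. That theorem also assumes local convergence of $G_n\setminus\comp_{\max}(G_n)$, and it imposes the following condition, of which Theorem \ref{th:comp} uses only the case $H_n=G_n$, $A=\G_*$.

\begin{assB}
Let $A\subset\G_*$ be Borel with $\PP(G\in A)>0$. Whenever random induced subgraphs $H_n\subset G_n$ converge in probability in the local weak sense to a graph with law $\Lc(G\mid G\in A)$, the marked graphs $(H_n,x^n)$ converge in the same sense to one with law $\Lc((G,x)\mid G\in A)$.
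\end{assB}

For $\pi\in\Pc(\N_0)$ with finite nonzero mean, $\mathrm{UGW}(\pi)$ is the Galton--Watson tree whose root has offspring law $\pi$ and whose other vertices have $k$ children with probability proportional to $(k+1)\pi_{k+1}$.

\begin{corollary}[{\cite[Theorem 3.9]{LRW}}]\label{co:models}
The conclusion of Theorem \ref{th:comp} holds under Assumption B if $G\sim\mathrm{UGW}(\pi)$ and either
\begin{enumerate}
\item[(i)] $G_n$ is the Erd\H{o}s--R\'enyi graph $\G(n,p_n)$, $np_n\to\theta\in(0,\infty)$, and $\pi=\mathrm{Poisson}(\theta)$; or
\item[(ii)] $G_n$ is a uniform simple graph on $n$ vertices with prescribed degrees, the empirical degree distribution converges to $\pi\ne\delta_0$, and its second moment converges to $\sum_kk^2\pi_k<\infty$.
\end{enumerate}
\end{corollary}

In case (ii), \cite{LRW} also requires $\pi_2<1$ and a bound on the maximal degree.

\begin{remark}\label{re:hyp}
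The class of solutions of \eqref{eq:sde} is the one used in \cite[Appendix C]{LRW}, and bounded initial states are a standing convention for diffusions in \cite[Section 6]{LRW}. Two further conditions are implicit there, and neither can be dropped.

First, $|G_n|\to\infty$ enters through \cite[Lemma 2.8]{LRW}. If each $G_n$ is a single vertex, the empirical measure remains random.

Second, the integral in Assumption A$'$ must be bounded uniformly in $A$, as is used in \cite[Lemma 4.1]{LRW}. Otherwise, take $d=1$, $\sigma=0$, $x=0$ and $b=|A|+|A|^{-1}\sum_{u\in A}z_u(t)$. Let $G_n$ be a path of length $n$, rooted at one end, with $a_n$ leaves attached to the other. Then $G_n$ converges to the half-line, but $X_o(1)\ge a_n2^{-n}/(n+1)!$, which can diverge.
\end{remark}

\section{Local convergence of particle systems}\label{se:local}

\subsection{Approximation by systems of finite range}
The form of the dynamics is used only in the next lemma. Its constructions do not refer to vertex labels, so isomorphic marked graphs yield the same laws.

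\begin{lemma}\label{le:approx}
For every graph $G$ and $x\in\Y^G$, the dynamics have a unique solution $X$. There are random paths $X^m_v$, for $m\in\N_0$ and $v\in G$, and constants $\epsilon_m\to0$ not depending on $(G,x)$, with the following properties.
\begin{enumerate}
\item[(a)] Up to null sets, $X^m_v$ is a function of the noises in $B_m(G,v)$, and it does not change when $G$ is replaced by an induced subgraph containing this ball.
\item[(b)] If $G$ is finite, then $x\mapsto X^m_v$ is continuous in probability.
\item[(c)] $\E\varrho(X_v,X^m_v)\le\epsilon_m$ for all $v\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In discrete time, take $X^m_v(k)=X_v(k\wedge m)$ and $\epsilon_m=2^{-m}$. Then (c) is clear, and (a) and (b) follow from \eqref{eq:disc} by induction on $m$.

For diffusions, take the Picard iterates $X^0=0$ and $X^{m+1}=x+\Psi(X^m)$, where
\[
\Psi(Y)_v(t)=\int_0^tb(s,Y_v,Y_{N_v})\,ds+\int_0^t\sigma(s,Y_v,Y_{N_v})\,dW_v(s).
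\]
Since $X_v^{m+1}$ is built from $x_v$, $W_v$, $X^m_v$ and $X^m_{N_v}$, property (a) follows by induction.

Fix $T$, and put $c=2T+8$ and $\lambda=16cK_T^2$. Consider the Banach space of families $Y=(Y_v)_{v\in G}$ of continuous adapted processes on $[0,T]$ with
\[
\nn{Y}^2:=\sup_{v\in G}\,\sup_{t\le T}\,e^{-\lambda t}\,\E\|Y_v\|_t^2<\infty .
\]
The Cauchy--Schwarz and Doob inequalities give $\nn{\Psi(0)}^2\le cK_T$ and, with $Z=Y-Y'$,
\begin{align*}
\E\|\Psi(Y)_v-\Psi(Y')_v\|_t^2
&\le cK_T^2\int_0^t\E\Big(\|Z_v\|_s+\frac1{|N_v|}\sum_{u\in N_v}\|Z_u\|_s\Big)^2ds\\
&\le4cK_T^2\,\nn{Z}^2\int_0^te^{\lambda s}\,ds\ \le\ \tfrac14e^{\lambda t}\,\nn{Z}^2 .
\end{align*}
Thus $Y\mapsto x+\Psi(Y)$ is a $\frac12$-contraction. Its unique fixed points for different $T$ are consistent and define $X$. We have
\[
\nn{X-X^m}\le2^{-m}\nn{X}\le2^{1-m}\big(r+\sqrt{cK_T}\big).
\]
Hence $\E\|X_v-X_v^m\|_T\le C_T2^{-m}$, where $C_T$ depends only on $T$, $K_T$ and $r$. This gives (c) with $\epsilon_m=\sum_{T\ge1}2^{-T}(1\wedge C_T2^{-m})$. Finally, by induction, replacing $x$ with $x'$ changes $X^m$ by at most $2\sup_v|x_v-x'_v|$ in norm, which gives (b).
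\end{proof}

By (b) and (c), the solution on a finite graph is also continuous in probability in $x$. So conditioning on random initial data raises no measurability issue.

\subsection{Proof of Theorem \ref{th:law}}
For a marked graph $(G,x)$ and $v\in G$, define two random elements of $\G_*[\Y_\infty]$:
\[
\Gamma_v=\comp_v(G,X),\qquad \Gamma_v^m=\big(B_m(G,v),X^m\big).
\]
Take $\varphi$ to be the identity in the first $m$ terms of \eqref{eq:metric}. By (c),
\begin{equation}\label{eq:close}
\E D(\Gamma_v,\Gamma_v^m)\le\eta_m:=\epsilon_m+2^{-m}.
\end{equation}
By (a), $\Gamma^m_v$ can be computed on the finite graph $B_{2m}(G,v)$, from the initial states and noises there.

Fix a test function $f$ on $\G_*[\Y_\infty]$, and define on $\G_*[\Y]$
\[
h(G,x)=\E f(\Gamma_o),\qquad h_m(G,x)=\E f(\Gamma_o^m).
\]
Each $h_m$ is continuous. Indeed, along a convergent sequence in $\G_*[\Y]$, the balls of radius $2m$ are eventually one fixed finite graph with converging marks, so (b) applies. By \eqref{eq:close}, $|h-h_m|\le\eta_m\to0$. Therefore $h$ is continuous. As $f$ was arbitrary, $(G,x)\mapsto P^{G,x}$ is continuous.

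In particular, this map is a measurable kernel, so $P[M]$ is well defined. For $g\in C_b(\G_*[\Y_\infty])$, the number $\int g\,dP[M]$ is the $M$-integral of the bounded continuous function $(G,x)\mapsto\int g\,dP^{G,x}$, and so it is continuous in $M$. \qed

\section{Convergence of empirical measures}\label{se:emp}

In this section $\Gamma_v$ and $\Gamma_v^m$ refer to the system on $(G_n,x^n)$, and $\Gamma=(G,X^{G,x})$ is the limiting system.

\subsection{Proof of Theorem \ref{th:prob}}
Fix a test function $f$, and let $h_m$ be as above. Conditionally on $(G_n,x^n)$, the variable $f(\Gamma_v^m)$ lies in $[-1,1]$ and has mean $h_m(\comp_v(G_n,x^n))$. It is conditionally independent of $f(\Gamma_u^m)$ when $u\notin B_{4m}(G_n,v)$, because the two then use disjoint sets of noises. The conditional variance of $|G_n|^{-1}\sum_vf(\Gamma_v^m)$ is therefore at most $|G_n|^{-2}\sum_v|B_{4m}(G_n,v)|$. Applying \eqref{eq:close} on $G_n$ and on $G$, we get
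\begin{align*}
\E\bigg|\frac1{|G_n|}\sum_{v\in G_n}f(\Gamma_v)-\E f(\Gamma)\bigg|
&\le2\eta_m+\bigg(\E\frac{|B_{4m}(G_n,U_n)|}{|G_n|}\bigg)^{1/2}\\
&\quad+\E\bigg|\frac1{|G_n|}\sum_{v\in G_n}h_m\big(\comp_v(G_n,x^n)\big)-\E h_m(G,x)\bigg| .
\end{align*}
Let $n\to\infty$. The last term vanishes because $h_m$ is bounded and continuous. So does the middle term: the ratio is at most $1$, its numerator converges in law to $|B_{4m}(G)|<\infty$, and its denominator tends to infinity in probability. Letting $m\to\infty$ proves the first claim. The second follows because the mark of the root is a continuous function on $\G_*[\Y_\infty]$. \qed

\subsection{Proof of Theorem \ref{th:comp}}
Let $L_n$ be the vertex set of $\comp_{\max}(G_n)$ if $s>0$, and let $L_n=\emptyset$ if $s=0$. The function $\chi_k(H,y)=\ind_{\{|H|>k\}}=\ind_{\{|B_k(H)|>k\}}$ is continuous on $\G_*[\Y_\infty]$. With probability tending to one, $\ind_{L_n}(v)\le\chi_k(\Gamma_v)$ for all $v$. The averages of the two sides over $v$ tend to $s$ and $\PP(|G|>k)$, so
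\begin{equation}\label{eq:giant}
\lim_{k\to\infty}\lim_{n\to\infty}\E\,\frac1{|G_n|}\sum_{v\in G_n}\big|\chi_k(\Gamma_v)-\ind_{L_n}(v)\big|=\lim_{k\to\infty}\PP(k<|G|<\infty)=0 .
\end{equation}

Fix $\Phi\in C_b(\Pc(\Y_\infty))$. Consider the function of $(H,y)$ that equals $\Phi(|H|^{-1}\sum_{u\in H}\delta_{y_u})$ if $|H|\le k$, and zero otherwise. It is bounded and continuous, because a sequence in $\G_*$ with a finite limit is eventually constant. Apply Theorem \ref{th:prob} to this function and let $k\to\infty$, using \eqref{eq:giant}. This gives
\begin{equation}\label{eq:small}
\E\big[\Phi(\mu^{\comp_{U_n}(G_n,x^n)});\,U_n\notin L_n\big]\to\E\big[\Phi(\mu^{G,x});\,|G|<\infty\big].
\end{equation}
If $s=0$ we are done. Otherwise, for $g\in C_b(\Y_\infty)$, do the same with the function $g(y_o)\chi_k(H,y)$ to get
\[
\frac1{|G_n|}\sum_{v\in L_n}g(X_v^{G_n,x^n})\to\E\big[g(X_o^{G,x});\,|G|=\infty\big]\quad\text{in }L^1 .
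\]
Dividing by $|L_n|/|G_n|\to s$ shows that the empirical measure on $L_n$ tends to $\nu$ in probability. Hence
\begin{equation}\label{eq:large}
\E\big[\Phi(\mu^{\comp_{U_n}(G_n,x^n)});\,U_n\in L_n\big]\to s\,\Phi(\nu).
\end{equation}
Adding \eqref{eq:small} and \eqref{eq:large} completes the proof. \qed

\begin{remark}[Unbounded initial states]
For diffusions, Theorems \ref{th:prob} and \ref{th:comp} remain true with marks in $\R^d$ if the graphs are realized on subsets of $\N$ and, almost surely,
\[
\sup_{v\in G_n}\E\big[|x^n_v|^2\mid G_n\big]\le r^2\ \text{ for all }n,\qquad \sup_{v\in G}\E\big[|x_v|^2\mid G,o\big]\le r^2 .
\]
Indeed, condition on the graph and its root, if any, and treat the initial states as random variables known at time zero. Then $\nn{x}\le r$, so the contraction argument still constructs $X$ and yields \eqref{eq:close}. The function $h_m$ involves only a finite ball, so it is defined and continuous on all of $\G_*[\R^d]$. The proofs in this section use \eqref{eq:close} only after averaging over the initial states, and they apply unchanged. This covers i.i.d.\ initial states of finite variance.
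\end{remark}

\appendix
\section{The two random graph models}\label{ap:graphs}

We use two published facts about the unmarked graphs in Corollary \ref{co:models}.
\begin{itemize}
\item In both cases, $G_n$ converges in probability in the local weak sense to $\mathrm{UGW}(\pi)$; see \cite[Chapters 2--4]{vdH24}.
\item We have $|\comp_{\max}(G_n)|/n\to s$ in probability in case (i) \cite[Theorem 3.1]{BJR}, and in case (ii) provided that $\pi_k>0$ for some $k\ge3$ \cite[Theorem 1]{BR}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{co:models}]
By the first fact and Assumption B with $H_n=G_n$, the hypothesis of Theorem \ref{th:prob} holds. Theorem \ref{th:comp} thus applies whenever the second fact does. It also applies when $\pi$ is supported on $\{0,1,2\}$ and $\pi_1>0$, since then $s=0$.

There remains the degenerate case $\pi_0+\pi_2=1$, in which the second fact can fail. Here $G=\Z$ with probability $s=\pi_2>0$, and $G$ is a single vertex otherwise. Let $L_n$ now be the set of non-isolated vertices. It is nonrandom, and $|L_n|/n\to s$. Since $\ind_{L_n}(v)=\chi_1(\Gamma_v)$, Theorem \ref{th:prob} gives \eqref{eq:small} as before.

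Let $H_n$ be the component of an independent uniform vertex of $L_n$. A uniform vertex of $H_n$ is then uniform on $L_n$. So, for $f\in C_b(\G_*)$, the first fact gives
\[
\E\,\frac1{|H_n|}\sum_{v\in H_n}\big|f(\comp_v(H_n))-f(\Z)\big|=\E\,\frac1{|L_n|}\sum_{v\in L_n}\big|f(\comp_v(G_n))-f(\Z)\big|\to0 .
\]
Thus $H_n$ converges to $\Z$ in probability in the local weak sense, and taking $f=\chi_k$ shows that $|H_n|\to\infty$ in probability. Assumption B with $A=\{\Z\}$ and Theorem \ref{th:prob} yield $\mu^{H_n,x^n}\to\nu$ in probability. Conditionally on $U_n\in L_n$, the measure $\mu^{\comp_{U_n}(G_n,x^n)}$ has the law of $\mu^{H_n,x^n}$. This gives \eqref{eq:large}, and the proof ends as before.
\end{proof}

\end{document}
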